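\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\arm}{\mathbf{A}}
\newcommand{\harm}{\widehat{\mathbf{A}}}
\newcommand{\cross}{\mathrm{Cross}}
\newcommand{\Circ}{\mathrm{Circ}}
\newcommand{\dense}{\mathrm{Dense}}
\newcommand{\good}{\mathrm{Good}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\pa}{\mathbf{a}}
\newcommand{\pb}{\mathbf{b}}
\newcommand{\pe}{\mathbf{e}}

\title{A short proof of the annealed scaling relations\\ for Voronoi percolation}
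\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Vanneuville's theorem that planar Voronoi percolation satisfies Kesten's scaling relations for the percolation function and the correlation length. The proof needs no quenched crossing estimate, no BK inequality and no universal arm exponent. We show directly that the four-arm exponent is larger than $1$, after which a union bound separates the interfaces. We then differentiate in $p$ on a torus, where there are no boundary terms.
\end{abstract}

\tableofcontents

\section{The model and the main result}

\subsection{Scaling relations on planar lattices}

For Bernoulli percolation on the square or triangular lattice, Kesten~\cite{Kes87} expressed the near-critical behaviour in terms of critical quantities. If $L(p)$ is the correlation length and $\alpha_j(R)$ is the critical probability of $j$ arms to distance $R$, then the density of the infinite cluster is of order $\alpha_1(L(p))$, and $(p-p_c)L(p)^2\alpha_4(L(p))$ is of order $1$. Expositions can be found in~\cite{Wer07,Nol08}. Vanneuville~\cite{Van19} proved both relations for Voronoi percolation. The purpose of this paper is to give a simpler proof of his theorem.

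\subsection{Planar Voronoi percolation: crossings and arm events}

\paragraph{A. The model.}
Under $\Pro_p$, let $\omega=(\eta^+,\eta^-)$ be a pair of independent Poisson processes in $\R^2$ with intensities $p$ and $1-p$. Their points are the black and the white \textbf{nuclei}, and we set $\eta=\eta^+\cup\eta^-$. Writing $d$ for the Euclidean distance, we call a point $z$ \textbf{black} if $d(z,\eta^+)<d(z,\eta^-)$ and \textbf{white} if $d(z,\eta^-)<d(z,\eta^+)$. Almost surely, the remaining points form disjoint simple polygonal curves, the \textbf{interfaces}. In~\cite{Van19} these points carry both colors. Since an interface can be pushed slightly to either side, the two conventions give the same events up to null sets. We refer to~\cite[Chapter~8]{BRbook} for the basic geometry of the model.

Let $\theta^{an}(p)$ be the probability that the origin belongs to an unbounded black component.

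\paragraph{B. The correlation length.}
Let $\cross(a,b)$ be the event that a black path joins the left and right sides of $[-a,a]\times[-b,b]$ inside this rectangle. Almost surely, it fails exactly when a white path joins the other two sides. In particular $\Pro_{1/2}[\cross(R,R)]=1/2$. Fix $\epsilon_0\in(0,1/100]$ and set
\[
L^{an}(p)=\inf\{R\geq 1:\ \Pro_p[\cross(2R,R)]\geq 1-\epsilon_0\}.
\]
This is a non-increasing function of $p$, and $L^{an}(1/2)=+\infty$.

\paragraph{C. Arm events.}
Let $B_R=[-R,R]^2$ and $A(r,R)=B_R\setminus\inte B_r$. A connected subset of an annulus \emph{crosses} it if it meets both boundary curves. The event $\arm_1(r,R)$ is that a black path crosses $A(r,R)$. The event $\arm_4(r,R)$ is that four disjoint paths of alternating colors cross $A(r,R)$. By planarity, $\arm_4(r,R)$ is a.s.\ equivalent to each of the following:
\begin{itemize}
\item two different components of the black part of $A(r,R)$ cross $A(r,R)$;
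\item four disjoint interface arcs cross $A(r,R)$.
\end{itemize}
We write $\alpha^{an}_{j,p}(r,R)=\Pro_p[\arm_j(r,R)]$ and $\alpha^{an}_{j,p}(R)=\alpha^{an}_{j,p}(1,R)$. By convention, arm events are sure when $r\geq R$.

\subsection{The main result}

\begin{thm}[Theorem~1.11 of~\cite{Van19}]\label{t.main}
There is $C=C(\epsilon_0)<+\infty$ such that, for every $p\in(1/2,3/4]$, the length $L^{an}(p)$ is finite,
\begin{equation}\label{e.one}
\frac1C\,\alpha^{an}_{1,1/2}(L^{an}(p))\leq\theta^{an}(p)\leq C\,\alpha^{an}_{1,1/2}(L^{an}(p)),
\end{equation}
and
\begin{equation}\label{e.two}
\frac1C\,\frac{1}{p-1/2}\leq L^{an}(p)^2\,\alpha^{an}_{4,1/2}(L^{an}(p))\leq C\,\frac{1}{p-1/2}.
\end{equation}
\end{thm}

In~\cite{Van19}, $\epsilon_0$ is any sufficiently small constant; here the threshold is explicit. If the exponents $\beta,\nu,\zeta_j$ of $\theta^{an}$, $L^{an}$ and $\alpha^{an}_{j,1/2}$ exist, the theorem gives $\beta=\nu\zeta_1$ and $\nu=1/(2-\zeta_4)$.

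\subsection{Earlier work}

The only earlier proof of Theorem~\ref{t.main} that we know is that of~\cite{Van19}. It separates arms by conditioning on interfaces. This biases the tiling, so it is done given $\eta$, using the quenched box-crossing theorem of Ahlberg, Griffiths, Morris and Tassion~\cite{AGMT16}, which first has to be extended to $p>1/2$. Pivotal points are then counted in the bulk, near the sides, near the corners and outside of a rectangle. That step uses quasi-multiplicativity in the half-plane and for five arms, the corresponding universal exponents, and an annealed BK inequality. None of these ingredients appears below. On the other hand, we do not recover the further results of~\cite{Van19} on general $j$-arm events.

On $\Z^2$, Duminil-Copin, Manolescu and Tassion~\cite{DMT21} found a shorter route to the analogue of~\eqref{e.one}. It relies on the exploration of extremal crossings and on a separation lemma. Gassmann, Manolescu and Mohanarangan~\cite{GMM26} recently gave a model-independent exploration procedure for separating arms. They point out that, in Voronoi percolation, the shapes of the explored cells may affect crossing estimates in the unexplored region, and they suggest turning to~\cite{AGMT16}. Finally, Cardy's formula for Voronoi percolation has been announced, along with near-critical consequences~\cite{OAI26}. We do not use any of these results.

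\section{Strategy and organization of the paper}

\subsection{Notation and conventions}

Unless stated otherwise, we work at a parameter $u$ and with a finite length $L$ such that
\begin{equation}\label{e.standing}
u\in[1/2,3/4],\qquad 1\leq L\leq 2L^{an}(u),
\end{equation}
and we write $\Pro$, $\E$, $\alpha_j$ for $\Pro_u$, $\E_u$, $\alpha^{an}_{j,u}$. The index $j$ is always $1$ or $4$. The constants $c,C\in(0,+\infty)$ may change from line to line. They depend only on $\epsilon_0$ and on any indicated arguments, and never on $u$ or $L$. We write $f\asymp g$ if $cf\leq g\leq Cf$.

The sup norm is $|\cdot|$. Translates by $x$ are written $B_r(x)$, $A(x;r,R)$, $\arm_j(x;r,R)$, and so on. An event is \emph{determined in $U$} if it depends only on $\omega\cap U$. By \emph{color $i$} we mean black if $i$ is odd and white if $i$ is even.

\subsection{The results that we quote}

A function of $\omega$ is \emph{increasing} if it does not decrease when black nuclei are added or white nuclei are removed. Besides Mecke's formula~\cite[Theorem~4.1]{LP17}, we use three general theorems.

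\paragraph{The Harris--FKG inequality} \cite[Theorem~20.4]{LP17}. Two bounded increasing functions of $\omega$ are non-negatively correlated. The same holds for the process in a subset of the plane or on a torus.

\paragraph{The RSW theorem} of K\"ohler-Schindler and Tassion~\cite[Theorem~1]{KT23}. There is an increasing homeomorphism $\psi$ of $[0,1]$ with the following property. Consider a positively associated bond percolation on $\Z^2$ that is invariant under the symmetries of $\Z^2$. If $[-2n,2n]\times[-n,n]$ is crossed in the short direction with probability $x$, then it is crossed in the long direction with probability at least $\psi(x)$. (For critical Voronoi percolation, box-crossing estimates are due to Tassion~\cite{Tas16}.)

\paragraph{The BKKKL theorem} \cite[Theorem~1]{BKKKL92}. Let $E$ be an event of probability $x$ in a product of $m$ copies of a standard probability space. Then there is a coordinate such that, with probability at least $c\min(x,1-x)(\log m)/m$, the other coordinates do not determine $\un_E$. Here $c>0$ is an absolute constant.

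\subsection{Local events and the quasi-multiplicativity property}

Spatial dependence is handled by the following notion.

\begin{defi}
A point $z$ is \textbf{settled by} a set $U$ if $d(z,\eta)<d(z,U^c)$. A set is settled by $U$ if all its points are.
\end{defi}

The settled points form an open subset of $U$ which grows with $U$. This subset and its coloring depend only on $\omega\cap U$. A point $z$ is black and settled by $U$ if and only if $d(z,\eta^+)<d(z,\eta^-\cup U^c)$, which is an increasing condition.

We use two local versions of the arm events. The first is a variant of an event introduced in~\cite{Van19}, and serves for upper bounds.

\begin{defi}
Let $\harm_j(r,R)$ be the event that $\arm_j(s,t)$ holds for all $r<s<t<R$ such that $A(s,t)$ is settled by $A(r,R)$. Let $f_j(r,R)=\Pro[\harm_j(r,R)]$.
\end{defi}

By openness, it is enough to consider rational $s$ and $t$. The event $\harm_j(r,R)$ is determined in $A(r,R)$ and contains $\arm_j(r,R)$. So it holds as soon as some configuration that agrees with $\omega$ in $A(r,R)$ belongs to $\arm_j(r,R)$. Moreover, it shrinks when the annulus grows. Hence, for $r_1\leq r_2\leq r_3$,
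\begin{equation}\label{e.sub}
\alpha_j(r_1,r_3)\leq f_j(r_1,r_3)\leq f_j(r_1,r_2)\,f_j(r_2,r_3).
\end{equation}

The second version prescribes where the arms land, and serves for lower bounds.

\begin{defi}\label{d.pattern}
A \textbf{pattern} is a sequence $\pb=(b_1,\dots,b_j)$ of squares $b_i=B_\delta(y_i)$ such that $0<\delta\leq1/10$, the points $y_i$ lie on $\partial B_1$ in counterclockwise order, and the squares $b_i^*=B_{2\delta}(y_i)$ are disjoint. In the \emph{standard pattern} $\pe$, we take $\delta=1/10$ and the $y_i$ are the midpoints of the sides of $B_1$, starting from $y_1=(1,0)$.

For patterns $\pa,\pb$ and $R\geq2r$, let $G_j^{\pa,\pb}(r,R)$ be the event that, for every $i$, there is a path of color $i$ from $ra_i$ to $Rb_i$ that is settled by
\[
U_i=A(r,R)\setminus\bigcup_{k\neq i}\big(ra_k^*\cup Rb_k^*\big).
\]
Its probability is $g_j^{\pa,\pb}(r,R)$. We omit the patterns when both are standard.
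\end{defi}

\begin{prop}[Quasi-multiplicativity]\label{p.quasi}
\ 
\begin{itemize}
\item[i)] For $1\leq r_1\leq r_2\leq r_3\leq 4L$,
\[
\alpha_j(r_1,r_3)\asymp f_j(r_1,r_3)\asymp f_j(r_1,r_2)\,f_j(r_2,r_3).
\]
These quantities are at least $c$ if $r_3\leq 2r_1$.
\item[ii)] If $L\geq4$, there is $r\in[1/4,1/2)$ such that $g_j(r,L)\geq c\,f_j(1,L)$.
\end{itemize}
\end{prop}

In particular, within this range, multiplying a radius by a bounded factor changes $\alpha_j$ and $f_j$ by a bounded factor.

\subsection{Ideas of proof and organization}

Section~\ref{s.prelim} contains standard gluing tools. In Sections~\ref{s.torus} and~\ref{s.proof} we deduce Theorem~\ref{t.main} from Proposition~\ref{p.quasi}. Like Kesten, we bound the logarithmic derivative of an arm probability by the derivative of a crossing probability, but we do so on a torus of size of order $L$. If $F(u)$ is the probability that a black loop winds horizontally around the torus, then
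\[
F'\asymp L^2\alpha_4(L)\qquad\text{and}\qquad |F''|\leq C\,(F')^2 .
\]
Since $0\leq F\leq1$, the derivative $F'$ is constant up to a bounded factor, and this gives~\eqref{e.two}. The bound on $F''$ requires the four-arm exponent to be smaller than $2$, which on the torus follows from the BKKKL theorem. Influence inequalities on a torus were first applied to this model by Bollob\'as and Riordan~\cite{BR06}.

Proposition~\ref{p.quasi} is proved in Section~\ref{s.quasi}, which does not use Sections~\ref{s.torus} and~\ref{s.proof}. If two long interface arcs come within $\delta R$ of the same point of $\partial B_R$, then four arms emanate from there. About $1/\delta$ boxes of that size cover $\partial B_R$. So the interfaces are separated with high probability as soon as $\alpha_4(\delta R,R)=o(\delta)$, and no exploration is needed. Kesten's induction on scales then concludes.

For Bernoulli percolation, Garban~\cite[Appendix~B]{SS11} proved this four-arm bound as a consequence of arm separation. Van den Berg and Nolin~\cite{BN21}, using an idea of Cerf~\cite{Cer15}, avoided separation when the inner box is a single site, by counting crossing clusters. We adapt their argument in two ways. The FKG inequality lets us replace the site by a box, and the resulting estimate itself bounds the mean number of crossing clusters, which replaces the BK inequality.

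\section{Preliminary results}\label{s.prelim}

\subsection{The density of the nuclei}

Let $\dense(D,s)$ be the event that $d(z,\eta)<s$ for all $z\in D$. It holds if every square of a grid of mesh $s/2$ that meets $D$ contains a nucleus. Hence
\begin{equation}\label{e.dense}
\Pro[\neg\dense(B_R,s)]\leq C\,(R/s)^2e^{-s^2/4}\qquad(0<s\leq R).
\end{equation}
By considering the point of the segment $[w,z]$ at distance $s$ from $w$, we see that
\begin{equation}\label{e.shield}
\text{on }\dense(B_s(w),s),\qquad d(z,w)\geq s\ \Longrightarrow\ d(z,\eta)<d(z,w).
\end{equation}
Finally, let $M_R$ be the number of Voronoi cells of $\eta$ that meet $B_R$. The nucleus of a cell that meets $B_1$ lies within distance $d(0,\eta)+3$ of the origin, so $\E[M_1^2]<+\infty$. Covering $B_R$ by translates of $B_1$, we get
\begin{equation}\label{e.cells}
\E[M_R^2]\leq CR^4\qquad(R\geq1).
\end{equation}

\subsection{Circuits and gluing}

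Let $T$ be a bounded Jordan domain and let $K\subseteq T$ be compact. Let $\Circ^+(K,T)$ be the event that $K$ is surrounded by a black Jordan curve that is settled by $T\setminus K$. Define $\Circ^-(K,T)$ in the same way with a white curve. These events are monotone and determined in $T\setminus K$. All our constructions use the fact that \emph{such a curve meets every connected set that meets both $K$ and $T^c$}.

\begin{lem}\label{l.circ}
For $1/4\leq R\leq 8L$, we have $\Pro[\Circ^\pm(RK,RT)]\geq c(K,T)$.
\end{lem}

\begin{proof}
Fix a color and let $1\leq s<L^{an}(u)$. A $4s\times2s$ rectangle is crossed in the short direction in this color with probability at least $\epsilon_0$. For white this is the definition of $L^{an}(u)$, and for black it holds because $u\geq1/2$. Declare an edge of $(s/n)\Z^2$ open if it is entirely of this color, apply the RSW theorem, and let $n\to\infty$. Since the set of points of this color is open, we find that the rectangle is crossed lengthwise with probability at least $\psi(\epsilon_0)$.

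Choose $\kappa\in(0,1/16)$ and finitely many $4\kappa\times2\kappa$ rectangles, at distance at least $\kappa$ from $K\cup T^c$, such that any lengthwise crossings of them contain a curve surrounding $K$. We have $\kappa R<L^{an}(u)$. For large $R$, the dilated rectangles are all crossed with probability at least $c(K,T)$ by FKG. By~\eqref{e.dense}, they are settled by $R(T\setminus K)$ with probability tending to $1$ as $R\to\infty$.

For bounded $R$, it is enough to ask that $RT$ contain no nucleus of the other color, and a nucleus of the chosen color in each square of a sufficiently fine grid.
\end{proof}

Taking circuits in disjoint dyadic annuli, we obtain the following bound, which also holds for a white arm:
\begin{equation}\label{e.onearm}
\alpha_1(r,R)\leq C(r/R)^c\qquad(1\leq r\leq R\leq L).
\end{equation}

The next lemma is a form of the generalized FKG inequality of~\cite{Kes87} and~\cite[Lemma~13]{Nol08}.

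\begin{lem}\label{l.fkg}
Let $E^+,H^+$ be increasing events and $E^-,H^-$ decreasing events. Assume that $E^\pm$ is determined in $U^\pm$, that $H^\pm$ is determined in $T^\pm$, and that $T^+\cap U^-$, $T^-\cap U^+$ and $T^+\cap T^-$ are empty. Then
\[
\Pro[E^+\cap E^-\cap H^+\cap H^-]\geq\Pro[E^+\cap E^-]\,\Pro[H^+]\,\Pro[H^-].
\]
\end{lem}

\begin{proof}
Condition on $\omega$ outside $T^+\cup T^-$. Then $E^+$ and $H^+$ depend only on $\omega\cap T^+$, while $E^-$ and $H^-$ depend only on $\omega\cap T^-$. Apply FKG in each of these two sets and take the expectation.
\end{proof}

We will take for $E^+\cap E^-$ an event of Definition~\ref{d.pattern}. The sets $U_k$, $k\neq i$, leave the squares $ra_i^*$, $Rb_i^*$ and the complement of $A(r,R)$ free for constructions of color $i$.

\section{Pivotal events on a torus and estimates on arm events}\label{s.torus}

For $1\leq R\leq L$, consider the same model on the torus $\T_R=\R^2/6R\Z^2$. If a planar set $U$ projects injectively to $\T_R$, then an event determined in $U$ can be read on the torus, with the same probability. The points settled by $U$ have the same colors in both models.

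A \emph{horizontal} (respectively \emph{vertical}) \emph{loop} is a closed path, not necessarily simple, of homotopy class $(1,0)$ (respectively $(0,1)$). A horizontal loop and a vertical loop always meet. Let
\[
W=\{\text{there is a black horizontal loop}\},\qquad V=\{\text{some black horizontal loop meets }B_1\}.
\]

\begin{lem}\label{l.wrap}
With probability at least $c$, the strip $\{|z_2|<R/4\}$ of $\T_R$ contains a black horizontal loop. Moreover, $c\leq\Pro[W]\leq1-c$ and $\Pro_{1/2}[W]\leq1/2$.
\end{lem}

\begin{proof}
Consider $\Circ^+\big([-2R,2R]\times\{0\},\,(-\tfrac52R,\tfrac52R)\times(-\tfrac14R,\tfrac14R)\big)$ and its translates by $(2R,0)$ and $(4R,0)$. By Lemma~\ref{l.circ} and FKG, all three hold with probability at least $c$. In that case consecutive circuits intersect, and their union contains a horizontal loop. In the same way, a white vertical loop exists with probability at least $c$. This last event is disjoint from $W$, and has the same probability as $W$ when $u=1/2$.
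\end{proof}

\begin{lem}\label{l.piv}
Let $x\in\T_R$ and $0<r<\rho\leq R$. Almost surely, the following holds. Suppose that two configurations agree with each other outside $\inte B_r(x)$, agree with $\omega$ in $A(x;r,\rho)$, and give different values to $\un_W$. Then $\omega\in\harm_4(x;r,\rho)$. The same is true with $V$ instead of $W$, provided that $B_\rho(x)\cap B_1=\emptyset$.
\end{lem}

\begin{proof}
Let $s<t$ be rationals such that $A(x;s,t)$ is settled by $A(x;r,\rho)$. A shortest segment from a point $z\notin\inte B_s(x)$ to $B_r(x)$ passes through a settled point of $\partial B_s(x)$. Hence $z$ is closer to some nucleus of the annulus than to $B_r(x)$. So the two configurations give the same colors outside $\inte B_s(x)$.

Suppose that $\arm_4(x;s,t)$ fails, so that at most one black component of $A(x;s,t)$ crosses this annulus. Take a black horizontal loop in one of the two configurations. Each excursion of the loop into $B_t(x)$ that reaches $B_s(x)$ has both endpoints in the crossing component, and can be replaced by a path in that component. This changes neither the homotopy class nor the part of the loop outside $B_t(x)$. The new loop is black in both configurations, so they give the same value to $\un_W$ (respectively $\un_V$).
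\end{proof}

We deduce that the four-arm exponent is smaller than $2$.

\begin{lem}\label{l.two}
For $1\leq\rho\leq L$, we have $\rho^2f_4(1,\rho)\leq C\,(\rho/L)^c\,L^2f_4(1,L)$.
\end{lem}

\begin{proof}
Let $\lambda\geq2$ be an integer and let $1\leq r\leq L/\lambda$. Cut $\T_{\lambda r}$ into $16\lambda^2$ squares of side $3r/2$. The configurations in these squares are i.i.d. By the BKKKL theorem applied to $W$, together with Lemmas~\ref{l.wrap} and~\ref{l.piv},
\[
f_4(r,\lambda r)\geq c\,\lambda^{-2}\log\lambda .
\]
Let $\phi(r)=r^2f_4(1,r)$. Proposition~\ref{p.quasi} gives $\phi(\lambda r)\geq c\,(\log\lambda)\,\phi(r)$, and we fix $\lambda$ so that $c\log\lambda\geq2$. With $k=\lfloor\log_\lambda(L/\rho)\rfloor$, we get $\phi(\rho)\leq2^{-k}\phi(\lambda^k\rho)\leq C2^{-k}\phi(L)$.
\end{proof}

Write $\omega+x^+$ and $\omega+x^-$ for $\omega$ with an extra black or white nucleus at $x$, and let $D_x\varphi(\omega)=\varphi(\omega+x^+)-\varphi(\omega+x^-)$. Note that $D_x\un_W$ takes values in $\{0,1\}$. On the torus $\T_L$, set
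\[
h_1(u)=\Pro_u[V],\qquad h_4(u)=\E_u[D_0\un_W].
\]

\begin{lem}\label{l.h}
If $L\geq4$, then $h_j(u)\asymp f_j(1,L)$.
\end{lem}

\begin{proof}
We have $h_1\leq f_1(1,L)$ because $V$ implies that a black path crosses $A(1,L)$. We have $h_4\leq f_4(1,L)$ by Lemma~\ref{l.piv}. For the lower bounds, it suffices to show that $h_j\geq c\,g_j(r,L)$, where $r$ is given by Proposition~\ref{p.quasi}~ii).

For $j=1$, intersect $G_1(r,L)$ with $\Circ^+(B_{L/4},\inte B_{L/2})$ and with the first event of Lemma~\ref{l.wrap}. The circuit joins the arm to the loop, so $V$ holds, and we conclude by FKG.

For $j=4$, we intersect $G_4(r,L)$ with the following events.
\begin{itemize}
\item[(a)] The event $\Circ^+(LK,LT)$, where $K=e_1\cup(e_3+(6,0))$ and $T=(\frac45,\frac{26}5)\times(-\frac15,\frac15)$, and its white analogue rotated by $\pi/2$. These circuits join arm $1$ to arm $3$, and arm $2$ to arm $4$, around the torus.
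\item[(b)] Let $Q_1=(\frac r2,\frac{6r}5)\times(-\frac r5,\frac r5)$ and let $Q_2,Q_3,Q_4$ be its successive rotations by $\pi/2$. For each $i$, all the nuclei in $Q_i$ have color $i$, and every point of $Q_i$ is within distance $r/100$ of one of them.
\item[(c)] There is no nucleus in $B_{r/2}$.
\end{itemize}
Lemma~\ref{l.fkg} applies to (a) and (b), and (c) is independent of all the other events. So the intersection has probability at least $c\,g_4(r,L)$.

Now add a nucleus of color $i$ at $0$. The arms and circuits keep their colors, since they are settled by sets that do not contain $0$. By (b), the square $re_i$ has color $i$. So does every point $z$ of the segment from $0$ to the center of $re_i$. Indeed, write $d(z,Q_i)=ar$. If $a>1/4$, the nucleus nearest to $z$ is $0$. Otherwise, there is a nucleus of color $i$ within distance $(a+1/100)r$ of $z$, and no nucleus of the other color is closer than $(a^2+1/25)^{1/2}r$.

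Thus $\omega+0^+$ has a black horizontal loop and $\omega+0^-$ has a white vertical loop, so $D_0\un_W=1$.
\end{proof}

\section{Proof of the annealed scaling relations}\label{s.proof}

Let $p\in(1/2,3/4]$ and let $L$ be finite with $4\leq L\leq2L^{an}(p)$. Then~\eqref{e.standing} holds for every $u\in[1/2,p]$. For a bounded measurable function $\varphi$ of the configuration on $\T_L$, we have
\begin{equation}\label{e.russo}
\frac{d}{du}\E_u[\varphi]=\int_{\T_L}\E_u[D_x\varphi]\,dx .
\end{equation}
To see this, differentiate the polynomial $u\mapsto\E_u[\varphi\mid\eta]$, whose derivative is bounded by $2\|\varphi\|_\infty\,\mathrm{Card}(\eta)$, and apply Mecke's formula. In particular, $F(u)=\Pro_u[W]$ satisfies
\begin{equation}\label{e.Fprime}
F'(u)=36L^2h_4(u).
\end{equation}

\begin{lem}\label{l.diff}
For $u\in[1/2,p]$, we have $|h_j'(u)|\leq C\,h_j(u)\,F'(u)$.
\end{lem}

\begin{proof}
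Let $\varphi_1=\un_V$ and $\varphi_4=D_0\un_W$. For $x\in\T_L$, let $\rho=\rho(x)=\max(1,|x|/3)\in[1,L]$. We claim that, a.s.,
\begin{equation}\label{e.three}
\{D_x\varphi_j\neq0\}\subseteq\harm_j(1,\rho)\cap\harm_4(x;1,\rho)\cap\harm_j(4\rho,L).
\end{equation}
We can ignore those of the three annuli whose inner radius is at least their outer radius, since the corresponding events are sure. The others have disjoint interiors and contain neither $0$ nor $x$.

If $D_x\un_V\neq0$, then $\omega+x^+\in V$, which gives the first and third events. Lemma~\ref{l.piv} gives the second. If $D_xD_0\un_W\neq0$, then the color at $0$ affects $\un_W$ for some color at $x$, and the color at $x$ affects $\un_W$ for some color at $0$. Lemma~\ref{l.piv} then gives all three events. This proves~\eqref{e.three}.

The three events are independent, and $f_j(1,\rho)f_j(4\rho,L)\leq Cf_j(1,L)$ by Proposition~\ref{p.quasi}. By~\eqref{e.russo} and Lemma~\ref{l.two},
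\[
|h_j'(u)|\leq Cf_j(1,L)\int_{\T_L}f_4(1,\rho(x))\,dx\leq Cf_j(1,L)\,L^2f_4(1,L).
\]
We conclude with Lemma~\ref{l.h} and~\eqref{e.Fprime}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main}]
Since $0\leq F\leq1$, integrating Lemma~\ref{l.diff} gives $h_j(u)\asymp h_j(1/2)$ for $u\in[1/2,p]$. By Lemma~\ref{l.h}, Proposition~\ref{p.quasi} and~\eqref{e.Fprime}, for every finite $L$ with $4\leq L\leq2L^{an}(p)$,
\begin{equation}\label{e.stab}
\alpha^{an}_{1,p}(L)\asymp\alpha^{an}_{1,1/2}(L)\qquad\text{and}\qquad F(p)-F(1/2)\asymp(p-1/2)\,L^2\alpha^{an}_{4,1/2}(L).
\end{equation}
Lemma~\ref{l.two} with $\rho=1$ gives $L^2\alpha^{an}_{4,1/2}(L)\geq cL^c$. So~\eqref{e.stab} cannot hold for arbitrarily large $L$, and $L^{an}(p)<+\infty$.

By~\eqref{e.cells} and the monotone coupling of the colors, $\Pro_p[\cross(2R,R)]\leq1/2+CR^2(p-1/2)$ for $R\geq1$. Hence $L^{an}(p)\to\infty$ as $p\downarrow1/2$. It suffices to prove the theorem for $p\in(1/2,p_0]$, for some $p_0>1/2$: by monotonicity, all the quantities in~\eqref{e.one} and~\eqref{e.two} are then bounded away from $0$ and $\infty$ on $[p_0,3/4]$. So we assume that $L^{an}(p)$ exceeds a large constant.

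Let $\tau(R)=1-\Pro_p[\cross(2R,R)]$ and choose $L\in[L^{an}(p),2L^{an}(p)]$ with $\tau(L)\leq\epsilon_0\leq1/100$. By Proposition~\ref{p.quasi}, it is enough to prove both relations with $L$ in place of $L^{an}(p)$.

\medskip
\noindent\textbf{Proof of~\eqref{e.two}.}
On $\T_L$, consider the three translates of $[-2L,2L]\times[-L,L]$ by multiples of $(2L,0)$. If they are crossed lengthwise in black, and the three squares in which consecutive ones overlap are crossed vertically in black, then $W$ holds. In the plane, each of these six crossings exists and is settled by the $L/2$-neighborhood of its rectangle with probability at least $99/100-Ce^{-cL^2}$, by~\eqref{e.dense}. These neighborhoods project injectively to $\T_L$, so $F(p)\geq9/10$. Since $F(1/2)\leq1/2$, the second relation in~\eqref{e.stab} gives~\eqref{e.two}.

\medskip
\noindent\textbf{Proof of~\eqref{e.one}.}
The upper bound follows from~\eqref{e.stab} and $\theta^{an}(p)\leq\alpha^{an}_{1,p}(L)$. For the lower bound we use the classical renormalization of crossing probabilities. The rectangle $S=[-6R,6R]\times[R,3R]$ is crossed lengthwise as soon as five $4R\times2R$ rectangles and four squares are suitably crossed. So it fails to be crossed with probability at most $9\tau(R)$. The intersection of this failure with $\dense(S,R)$ is determined in the upper half-plane. Using also the mirror image of $S$, we get
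\[
\tau(3R)\leq81\,\tau(R)^2+Ce^{-cR^2}.
\]
As $L$ is large, induction gives $\tau(3^kL)\leq\frac1{100}(\frac9{10})^k$ for all $k\geq0$.

For $R=3^kL$, let $E_k$ be the event that $A(R,3R)$ contains a black circuit around the origin and that $[R,9R]\times[-R,R]$ is crossed lengthwise in black. By FKG, $\Pro_p[E_k]\geq(1-\tau(3^kL))^C$. If $B_1$ is entirely black, and $\arm_1(1,3L)$ and all the $E_k$ hold, then the black component of $0$ is unbounded. By FKG, Proposition~\ref{p.quasi} and~\eqref{e.stab},
\[
\theta^{an}(p)\geq c\,\alpha^{an}_{1,p}(3L)\geq c\,\alpha^{an}_{1,1/2}(L).\qedhere
\]
\end{proof}

\section{The quasi-multiplicativity property}\label{s.quasi}

We return to the plane, under the assumption~\eqref{e.standing}, and prove Proposition~\ref{p.quasi}.

\subsection{The four-arm exponent is larger than one}

\begin{lem}\label{l.four}
There are $c,C$ such that, for every integer $n\geq10$, there is $R_0(n)$ with
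\[
\alpha_4(R/n,5R)\leq Cn^{-1-c}\qquad\text{whenever }R_0(n)\leq R\leq L .
\]
\end{lem}

\begin{proof}
Let $s=R/n\geq1$ and let $\mathcal B$ be the black set. Let $Y$ be the number of components of $\mathcal B\cap B_{5R}$ that meet both $B_s$ and $\partial B_{5R}$. Let $N$ be the number of components of $\mathcal B\cap A(3R,4R)$ that cross this annulus. Set
\[
\mu(R)=\E[(Y-1)_+],\qquad m(R)=\E[N].
\]
On $\arm_4(s,5R)$, the two black arms and the two white arms cannot both be joined inside $B_{5R}$. So $Y\geq2$, or the same holds for the white set. The argument below applies to either color, so it is enough to show that $\mu(R)\leq Cn^{-1-c}$. We write $o(1)$ for a quantity that tends to $0$ as $R\to\infty$ with $n$ fixed, uniformly in $u$ and $L$.

\medskip
\noindent\textbf{Step 1.} We prove that
\begin{equation}\label{e.mu}
\mu(R)\leq Cn^{-1-c}\,m(R)+o(1).
\end{equation}
In this step we replace $\mathcal B$ by $\mathcal B'=\{z\in\mathcal B:\ d(z,\eta^+)<s\}$. This open set is increasing in $\omega$, and whether it contains $z$ depends only on the nuclei at distance less than $s$ from $z$. Both $\mathcal B$ and $\mathcal B'$ are unions of convex sets, one for each black cell, so in both cases $Y,N\leq4M_{5R}$. The two sets agree in $B_{5R}$ on $\dense(B_{5R},s)$. By~\eqref{e.dense}, \eqref{e.cells} and Cauchy--Schwarz, the replacement changes $\mu(R)$ and $m(R)$ by $o(1)$.

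Call \emph{long} a component of $\mathcal B'\cap B_{4R}$ that meets both $B_{2R}$ and $\partial B_{4R}$, and let $Z\leq N$ be the number of long components. Enlarging $\mathcal B'$ inside $\inte B_{2R}$ may merge long components but cannot create one. So it does not increase $Z$.

Let $X=10s\Z^2\cap B_R$, which has of order $n^2$ points. For $x\in X$, let $Y_x$ be the number of long components that meet $B_s(x)$. Since $B_{4R}\subseteq B_{5R}(x)$, this is at least the translate of $Y$ by $x$. The quantity
\[
Z_x=Z-(Y_x-1)_+
\]
is the value that $Z$ takes when $\inte B_s(x)$ is added to $\mathcal B'$. It is therefore a decreasing function of $\omega\cap B_{2s}(x)$ when the rest of $\omega$ is fixed.

Let $J_x$ be the indicator of $\Circ^+(B_s(x),\inte B_{2s}(x))$ and let $q=\E[J_x]\geq c$. Such a circuit lies in $\mathcal B'$, so $J_x=1$ implies $Y_x\leq1$, that is, $Z=Z_x$. By FKG in $B_{2s}(x)$, we get $\E[ZJ_x]=\E[Z_xJ_x]\leq q\,\E[Z_x]$. Hence
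\begin{equation}\label{e.cov}
q\,\mu(R)\leq q\,\E[Z-Z_x]\leq\E[Z(q-J_x)].
\end{equation}

Let $I_x$ be the indicator that a path in $\mathcal B'$ joins $\partial B_{2R}$ to $B_{3s}(x)$. If $I_x=0$, no long component meets $B_{3s}(x)$. So neither $I_x$ nor $Z(1-I_x)$ depends on $\omega\cap B_{2s}(x)$, and the right-hand side of~\eqref{e.cov} equals $\E[Z\xi_x]$, where
\[
\xi_x=I_x\,(q-J_x).
\]

The variables $\xi_x$ are orthogonal. Indeed, for $x\neq y$ in $X$, let $I_x^y$ be the indicator that a path as in the definition of $I_x$ can be chosen to avoid $B_{3s}(y)$. If $I_x=1$ and $I_x^y=0$, then $I_y=1$. Thus
\[
I_xI_y=I_x^yI_y+(I_x-I_x^y).
\]
The first term does not depend on $\omega\cap B_{2s}(y)$, and the second does not depend on $\omega\cap B_{2s}(x)$. After multiplication by $(q-J_x)(q-J_y)$, each of them has mean $0$.

Moreover, $\E[\xi_x^2]\leq\alpha_1(3s,R)\leq Cn^{-2c}$ by~\eqref{e.onearm}. Finally, the $\xi_x$ depend only on $\omega\cap B_{2R+s}$, so $N$ is independent of them. Summing~\eqref{e.cov} over $X$, we obtain
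\[
q\,\mathrm{Card}(X)\,\mu(R)\leq\E\Big[Z\sum_{x\in X}\xi_x\Big]\leq\E[N]\;\E\Big|\sum_{x\in X}\xi_x\Big|\leq C\,m(R)\,n^{1-c},
\]
which proves~\eqref{e.mu}.

\medskip
\noindent\textbf{Step 2.} It remains to prove that $m(R)\leq C$ for $1\leq R\leq L$. Note that $m$, defined with the true black set, does not depend on $n$. Cover $\partial B_{35R}$ by at most $Cn$ squares $B_s(x)$ centered on it. The squares $B_{5R}(x)$ lie in $A(30R,40R)$. So each black component that crosses this annulus contains a component counted by one of the corresponding translates of $Y$. By~\eqref{e.mu},
\[
m(10R)\leq Cn\,(1+\mu(R))\leq Cn+Cn^{-c}\,m(R)+o(1).
\]
Use this for one value of $n$ such that $Cn^{-c}\leq1/2$. We get $m(10R)\leq C+m(R)/2$ for all $R\leq L$ larger than a constant. Since $m(R)\leq CR^2$ by~\eqref{e.cells}, it follows that $m$ is bounded on $[1,L]$.
\end{proof}

\subsection{Extension of arms with prescribed landing squares}

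Fix $j$ and drop it from the notation. Until the last paragraph of the paper, the radii in $f$ and $g$ belong to the finite set
\[
\mathcal D=\{2^kL:\ k\in\Z\}\cap[1/4,8L].
\]

\begin{lem}\label{l.ext}
Let $r<R$ and let $\pa,\pb$ be patterns.
\begin{itemize}
\item[i)] $g^{\pa,\pe}(r,2R)\geq c(\pb)\,g^{\pa,\pb}(r,R)$ and $g^{\pe,\pb}(r/2,R)\geq c(\pa)\,g^{\pa,\pb}(r,R)$.
\item[ii)] $g(r,2r)\geq c$, and $g(r,R')\geq c\,g(r,R)\,g(2R,R')$ if $R'>2R$.
\item[iii)] $g(r/2,2R)\leq\alpha(r,R)$.
\end{itemize}
\end{lem}

\begin{proof}
i) Since $\pb$ and $\pe$ have the same cyclic order, we can choose disjoint Jordan domains $T_i\subseteq b_i^*\cup\inte A(1,2)$ such that $T_i$ contains $b_i$, meets $2e_i$, and avoids $2e_k^*$ for $k\neq i$. Let $K_i$ consist of $b_i$ and one point of $T_i\cap2e_i$. Intersect $G^{\pa,\pb}(r,R)$ with the circuit event of color $i$ for $(RK_i,RT_i)$, for every $i$. By Lemmas~\ref{l.circ} and~\ref{l.fkg}, this costs at most a factor $c(\pb)$. The $i$-th circuit meets both the $i$-th arm and the square $2Re_i$. The set $U_i$ of the event $G^{\pa,\pe}(r,2R)$ contains both the former $U_i$ and $RT_i$, so this event holds. The inward extension is done in the same way, with $A(1/2,1)$ in place of $A(1,2)$.

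ii) For the first bound, use circuits alone, at scale $r$, with $T_1=(1,2)\times(-\frac1{10},\frac1{10})$, $K_1=[\frac{21}{20},\frac{39}{20}]\times\{0\}$ and their rotations. For the second, note that $G(r,R)$ and $G(2R,R')$ are independent. Join their arms as in i), using $K_i=e_i\cup2e_i$ and disjoint Jordan domains $T_i$ with $K_i\subseteq T_i\subseteq e_i^*\cup2e_i^*\cup\inte A(1,2)$.

iii) This is clear for $j=1$. For $j=4$, prolong each arm of $G(r/2,2R)$ inside its two landing squares, which the other arms avoid, until it reaches the boundary of $A(r/2,2R)$. The odd paths are disjoint from the even ones, and their endpoints on $\partial B_{2R}$ alternate. So the two even paths separate the two odd paths in $A(r/2,2R)$. The added pieces lie outside $A(r,R)$, so two different black components of $A(r,R)$ cross it.
\end{proof}

\subsection{Separation of the arms}

\begin{lem}\label{l.sep}
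For all $r<R$ in $\mathcal D$, we have $f(r,R)\leq C\,g(r,R)$.
\end{lem}

\begin{proof}
By Lemma~\ref{l.ext}~i), there is a constant $C_0$ such that, for $R\geq64r$,
\begin{equation}\label{e.Czero}
g(32r,R)+g(r,R/32)\leq C_0\,g(r,R).
\end{equation}
Let $\delta=1/(100n)$ with $n\geq10$. Let $\Lambda\subseteq\partial B_1$ be a set of at most $Cn$ points such that the squares $B_{\delta/4}(y)$, $y\in\Lambda$, cover $\partial B_1$. Define
\[
\good(t)=\dense\big(A(t/5,5t),\delta t/2\big)\setminus\bigcup_{y\in\Lambda}\arm_4(ty;5\delta t,t/4).
\]
This event is determined in $A(t/8,8t)$. By~\eqref{e.dense}, Lemma~\ref{l.four} and a union bound, it fails with probability at most $Cn^{-c}$ if $t\leq8L$ is large enough in terms of $n$. We fix $n$, and then $t_0$, so that $\Pro[\neg\good(t)]\leq1/(2C_0)$ for $t_0\leq t\leq8L$.

Let $r\geq t_0$ and $R\geq64r$, and put $t=4r$ and $t'=R/4$. We claim that, a.s.,
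\begin{equation}\label{e.claim}
\harm(r,R)\cap\good(t)\cap\good(t')\subseteq\bigcup_{\pa,\pb}G^{\pa,\pb}(t,t'),
\end{equation}
where $\pa$ and $\pb$ range over the finitely many patterns made of squares $B_\delta(y)$ with $y\in\Lambda$.

Assume that the left-hand side holds. By~\eqref{e.shield}, applied with $w$ the point of $\partial A(r,R)$ nearest to $z$, every $z\in A(2r,R/2)$ is settled by $A(r,R)$. So $\arm(2r,R/2)$ holds. Let $\gamma_1,\dots,\gamma_j$ be disjoint interface arcs that cross $A(2r,R/2)$, or a single black crossing if $j=1$. Take subarcs $\beta_i\subseteq\gamma_i$ that cross
\[
A\big((1+\delta/2)t,\,(1-\delta/2)t'\big),
\]
and number them counterclockwise. The outer endpoint of $\beta_i$ lies in the interior of $t'b_i$, where $b_i=B_\delta(y_i)$ for some $y_i\in\Lambda$.

No arc $\gamma_k$ with $k\neq i$ enters the interior of $t'B_{5\delta}(y_i)$. Otherwise $\gamma_i$ and $\gamma_k$ would each cross $A(t'y_i;5\delta t',t'/4)$ twice, contradicting $\good(t')$. It follows that $|y_i-y_k|>4\delta$, so $\pb=(b_1,\dots,b_j)$ is a pattern. It also follows that $\beta_k$ stays at distance at least $3\delta t'$ from $t'b_i^*$. In the same way, the inner endpoints give a pattern $\pa$.

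Let $U_i$ be the sets in the definition of $G^{\pa,\pb}(t,t')$. The arc $\beta_i$ lies in $U_i$. It stays at distance at least $\delta t/2$ from the inner part of $\partial U_i$, and at least $\delta t'/2$ from the outer part. By~\eqref{e.shield} again, $\beta_i$ is settled by $U_i$. Since the settled points form an open set, we can push $\beta_i$ slightly to its side of color $i$ if $j=4$. This proves~\eqref{e.claim}.

By Lemma~\ref{l.ext}~i), the right-hand side of~\eqref{e.claim} has probability at most $Cg(r,R)$. Moreover, $\good(t)$ is independent of $\harm(32r,R)$, and $\good(t')$ is independent of $\harm(r,R/32)$. Therefore
\begin{equation}\label{e.rec}
f(r,R)\leq C\,g(r,R)+\frac{f(32r,R)+f(r,R/32)}{2C_0}.
\end{equation}
Let $M$ be the maximum of $f(r,R)/g(r,R)$ over the pairs $t_0\leq r<R$ in $\mathcal D$, if there are any. It is finite, since $g>0$ by Lemma~\ref{l.ext}. If it is attained at a pair with $R<64r$, then $M\leq C$ by the same lemma. Otherwise, \eqref{e.rec} and~\eqref{e.Czero} give $M\leq C+M/2$. This proves the lemma for $r\geq t_0$.

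Finally, let $r<t_0$, and let $r'\in[t_0,2t_0)$ be of the form $2^kL$. If $R\leq r'$, then $g(r,R)\geq c$. If $R>r'$, then $f(r,R)\leq f(r',R)\leq Cg(r',R)\leq Cg(r,R)$ by Lemma~\ref{l.ext}~i).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p.quasi}]
For ii), let $r=\min\mathcal D\in[1/4,1/2)$. By Lemmas~\ref{l.sep} and~\ref{l.ext},
\[
f(1,L)\leq f(4r,L)\leq Cg(4r,L)\leq Cg(r,L).
\]
For i), first let $1/2\leq r<R\leq4L$ be in $\mathcal D$. The same lemmas give
\[
\alpha(r,R)\leq f(r,R)\leq Cg(r,R)\leq Cg(r/2,2R)\leq C\alpha(r,R).
\]
So $\alpha\asymp f\asymp g$ for such radii, and the bounds of Lemma~\ref{l.ext} for standard patterns apply to $\alpha$ and $f$ as well. In particular, these quantities are at least $c$ when $R=2r$, and they change by a bounded factor when a radius is doubled or halved. If $r_1<r_2$ and $2r_2<r_3$, we also get
\[
f(r_1,r_2)\,f(r_2,r_3)\leq f(r_1,r_2)\,f(2r_2,r_3)\leq Cf(r_1,r_3).
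\]
If $r_1=r_2$ or $r_3\leq2r_2$, the resulting inequality is trivial or follows from the doubling property. Together with~\eqref{e.sub}, this proves i) for radii in $\mathcal D\cap[1/2,4L]$. Every radius in $[1,4L]$ lies between two consecutive elements of this set, so the general case follows by monotonicity.
\end{proof}

\begin{thebibliography}{BKKKL92}

\bibitem[AGMT16]{AGMT16}
D.~Ahlberg, S.~Griffiths, R.~Morris and V.~Tassion.
Quenched Voronoi percolation.
\emph{Adv. Math.} 286 (2016), 889--911.

\bibitem[BN21]{BN21}
J.~van den Berg and P.~Nolin.
On the four-arm exponent for 2D percolation at criticality.
In \emph{In and Out of Equilibrium 3: Celebrating Vladas Sidoravicius}, Progress in Probability, 2021, 125--145.

\bibitem[BR06a]{BR06}
B.~Bollob\'as and O.~Riordan.
The critical probability for random Voronoi percolation in the plane is $1/2$.
\emph{Probab. Theory Related Fields} 136 (2006), 417--468.

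\bibitem[BR06b]{BRbook}
B.~Bollob\'as and O.~Riordan.
\emph{Percolation}. Cambridge University Press, 2006.

\bibitem[BKKKL92]{BKKKL92}
J.~Bourgain, J.~Kahn, G.~Kalai, Y.~Katznelson and N.~Linial.
The influence of variables in product spaces.
\emph{Israel J. Math.} 77 (1992), 55--64.

\bibitem[Cer15]{Cer15}
R.~Cerf.
A lower bound on the two-arms exponent for critical percolation on the lattice.
\emph{Ann. Probab.} 43 (2015), 2458--2480.

\bibitem[DMT21]{DMT21}
H.~Duminil-Copin, I.~Manolescu and V.~Tassion.
Near critical scaling relations for planar Bernoulli percolation without differential inequalities.
arXiv:2111.14414, 2021.

\bibitem[GMM26]{GMM26}
L.~Gassmann, I.~Manolescu and M.~Mohanarangan.
Generic arm separation for planar percolation models.
arXiv:2611.26458, 2026.

\bibitem[Kes87]{Kes87}
H.~Kesten.
Scaling relations for 2D-percolation.
\emph{Comm. Math. Phys.} 109 (1987), 109--156.

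\bibitem[KT23]{KT23}
L.~K\"ohler-Schindler and V.~Tassion.
Crossing probabilities for planar percolation.
\emph{Duke Math. J.} 172 (2023), 809--838.

\bibitem[LP17]{LP17}
G.~Last and M.~Penrose.
\emph{Lectures on the Poisson Process}. Cambridge University Press, 2017.

\bibitem[Nol08]{Nol08}
P.~Nolin.
Near-critical percolation in two dimensions.
\emph{Electron. J. Probab.} 13 (2008), 1562--1623.

\bibitem[Ope26]{OAI26}
OpenAI.
Cardy's formula for critical Poisson--Voronoi percolation; A pivotal amplitude for Voronoi percolation from Cardy's formula; From critical crossings to quenched near-critical universality in Voronoi percolation.
Three preprints, \url{github.com/openai/math}, 2026.

\bibitem[SS11]{SS11}
O.~Schramm and S.~Smirnov, with an appendix by C.~Garban.
On the scaling limits of planar percolation.
\emph{Ann. Probab.} 39 (2011), 1768--1814.

\bibitem[Tas16]{Tas16}
V.~Tassion.
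Crossing probabilities for Voronoi percolation.
\emph{Ann. Probab.} 44 (2016), 3385--3398.

\bibitem[Van19]{Van19}
H.~Vanneuville.
Annealed scaling relations for Voronoi percolation.
\emph{Electron. J. Probab.} 24 (2019), no.~39, 1--71. arXiv:1806.08452.

\bibitem[Wer07]{Wer07}
W.~Werner.
Lectures on two-dimensional critical percolation.
arXiv:0710.0856, 2007.

\end{thebibliography}

\end{document}
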